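\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hi}{H^{\infty}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Rigidity of Hardy Algebras]{Rigidity of Hardy Algebras:\\
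{\tiny From Algebra Isomorphisms to Matricial Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be countably generated $W^{*}$-correspondences over
$W^{*}$-algebras with separable preduals. We prove that the Hardy algebras
$\Hi(E)$ and $\Hi(F)$ are isomorphic as Banach algebras if and only if $E$ and
$F$ are isomorphic as correspondences. The main step is a theorem of
Wedderburn--Malcev type: every bounded isomorphism carries the first
coefficient algebra onto an inner conjugate of the second. When $\Hi(E)$ is
semiprime, as it always is over a factor, we determine all the isomorphisms,
with no continuity assumed. Each is the product of an inner automorphism and a
completely isometric isomorphism given by a matricial M\"obius map. In this
case every bounded derivation of $\Hi(E)$ is inner as well.
\end{abstract}

\maketitle

\section{Introduction}

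This paper compares three kinds of information about a noncommutative Hardy
algebra: (1) its structure as a Banach algebra, or merely as an algebra, (2)
its structure as an operator algebra, and (3) the matricial function theory
that Muhly and Solel attached to it in \cite{MS13}. We shall find that the
first determines the other two. We begin with the results and their background,
leaving precise definitions to Section \ref{sec:prelim}.

Let $E$ be a $W^{*}$-correspondence over a $W^{*}$-algebra $M$.%
\footnote{All our $W^{*}$-algebras have separable preduals, and all our
correspondences are countably generated.}
The Hardy algebra $\Hi(E)$ of \cite{MS04} is the ultraweakly closed algebra on
the Fock space $\cF(E)$ generated by $M$ and the creation operators. This class
contains $\Hi(\mathbb{D})$, the noncommutative analytic Toeplitz algebras, the
free semigroupoid algebras of graphs, and the analytic crossed products. The
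ultraweakly continuous, completely contractive representations of $\Hi(E)$ that
extend a normal representation $\sigma$ of $M$ are indexed by a set of
operators $\mathcal{AC}(\sigma,E)$. So each $X\in\Hi(E)$ defines a function
$\widehat{X}_{\sigma}$ on this set, its Berezin transform. Muhly and Solel
proved that the Berezin transforms are exactly the families of functions that
respect intertwiners. They also proved that the families of maps
$f_{\sigma}:\mathcal{AC}(\sigma,F)\to\mathcal{AC}(\sigma,E)$ that respect
intertwiners, the \emph{matricial families of maps}, are exactly those that
induce ultraweakly continuous homomorphisms from $\Hi(E)$ to $\Hi(F)$
\cite[Theorems 4.4 and 4.9]{MS13}. Thus the function theory determines the
algebra.

In one variable the converse is classical: every algebra automorphism of
$\Hi(\mathbb{D})$ is composition with a M\"obius map. In general there is an
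obstacle at the very first step. A homomorphism that comes from a matricial
family of maps is completely contractive and fixes $M$. But
$M=\Hi(E)\cap\Hi(E)^{*}$ is defined by means of the adjoint, and even an inner
automorphism $\Ad(G):X\mapsto GXG^{-1}$ will usually move it. It is not
evident that the Banach algebra $\Hi(E)$ remembers $M$, let alone $E$. Our
first theorem says that it remembers both.

\begin{thm}\label{thm:classification}
Let $E$ and $F$ be $W^{*}$-correspondences over $M$ and $N$, respectively. The
following assertions are equivalent.
\begin{enumerate}
\item $\Hi(E)$ and $\Hi(F)$ are isomorphic as Banach algebras.
\item $\Hi(E)$ and $\Hi(F)$ are completely isometrically isomorphic.
\item $E$ and $F$ are isomorphic as $W^{*}$-correspondences.
\end{enumerate}
Moreover, every bounded isomorphism $\theta:\Hi(E)\to\Hi(F)$ is an ultraweak
homeomorphism, and there is an invertible $G\in\Hi(F)$ such that
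$\Ad(G)\circ\theta$ restricts to a $*$-isomorphism of $M$ onto $N$.
\end{thm}

One would also like to know what the isomorphisms are. An isomorphism of
correspondences $U:E\to F$ induces an isomorphism $\alpha_{U}$ of the Hardy
algebras, and a central vector $\gamma$ inside the unit ball of $E$ induces a
M\"obius automorphism $\alpha_{\gamma}$. We call the products
$\alpha_{U}\circ\alpha_{\gamma}$ \emph{geometric}. There can be others besides
these and the inner ones (Example \ref{eg:kronecker}), but only if the algebra
has nilpotent ideals. The following condition is equivalent to their absence,
that is, to $\Hi(E)$ being semiprime (Proposition \ref{prop:semiprime}).

\begin{defn}\label{def:recurrent}
The correspondence $E$ is \emph{recurrent} in case, for every central
projection $e\in M$, the equation $eE(1-e)=0$ implies $(1-e)Ee=0$.
\end{defn}

Every correspondence over a factor is recurrent. The correspondence of a graph
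is recurrent when every edge lies on a cycle, and that of an invertible
nonsingular transformation is recurrent when the transformation is
conservative.

\begin{thm}\label{thm:structure}
Suppose $E$ is recurrent and $F$ is arbitrary. Then every algebra isomorphism
$\theta:\Hi(E)\to\Hi(F)$ has the form
\[
\theta=\Ad(G)\circ\alpha_{U}\circ\alpha_{\gamma}
\]
with $G$ invertible in $\Hi(F)$. In particular, $\theta$ is completely bounded
and ultraweakly continuous.
\end{thm}

If $N$ is identified with $M$ by means of $\alpha_{U}$, then
$\alpha_{U}\circ\alpha_{\gamma}$ is given by a bijective matricial family of
maps $\{f_{\sigma}\}$, and the theorem reads
\[
\widehat{\theta(X)}_{\sigma}(\fz)=\widehat{G}_{\sigma}(\fz)\,
\widehat{X}_{\sigma}(f_{\sigma}(\fz))\,\widehat{G}_{\sigma}(\fz)^{-1},
\qquad\fz\in\mathcal{AC}(\sigma,F).
\]
When $E=0$, it reduces to the theorem of Gardner and Okayasu on isomorphisms of
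$W^{*}$-algebras \cite{Gar65,Oka68}, which we use. The Kadison--Sakai theorem
has a similar extension: every bounded derivation of a semiprime Hardy algebra
is inner (Theorem \ref{thm:derivations}).

The earlier work known to us is of two kinds. In the first, the coefficients
may be noncommutative but the isomorphisms are isometric, so that they preserve
the diagonal from the outset \cite{MS00,MS08,KR22}. In the second, the
isomorphisms are bounded or merely algebraic but the coefficients are
commutative. This line goes back to Arveson and Josephson \cite{AJ69}. It
includes the work of Katsoulis and Kribs on graphs \cite{KK04} and that of
Davidson and Katsoulis and of Dor-On on dynamical systems \cite{DK11,Dor18}.
For $M=\mathbb{C}$ and $E=\mathbb{C}^{d}$, Davidson and Pitts \cite{DP98}
showed that an automorphism is a M\"obius automorphism times a ``quasi-inner''
one. Building on \cite{SSS20}, Shamovich \cite{Sha26} recently proved that the
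quasi-inner automorphisms are inner. Thus the case $E=F=\mathbb{C}^{d}$,
$d<\infty$, of Theorem \ref{thm:structure} is his theorem. Related results for
other noncommutative balls are in \cite{SSSS26}. Work of the second kind relies
on characters and other finite dimensional representations. A Hardy algebra
over an infinite dimensional factor has none, and our theorems appear to be new
already for analytic crossed products of such factors.

We replace finite dimensional representations by a Markov process. A sequence of
homogeneous elements $\xi_{i}\in\Hi(E)$ with $\sum\xi_{i}^{*}\xi_{i}=1$ defines
a Markov operator $a\mapsto\sum\xi_{i}^{*}a\xi_{i}$ on $M$. Averaging and outer
factorization allow us to conjugate an isomorphism until the images of the
$\xi_{i}$ satisfy the same equation. The remaining error is then measured by a
positive element of $M$ with bounded potential, and so it vanishes if the
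Markov operator is conservative. The most delicate case is that of a properly
infinite $M$, where there is no trace to tell us that the image of $M$ can be
moved into $N$. There we move a single Cuntz family into $N$, having chosen it
by a category argument so that it drags the rest of $M$ along.

Section \ref{sec:prelim} fixes notation and constructs the geometric
isomorphisms. Section \ref{sec:factor} treats factorization and automatic
ultraweak continuity. The conservative Markov operators are built in Section
\ref{sec:column}. Theorem \ref{thm:classification} is proved in Section
\ref{sec:general}, and Theorem \ref{thm:structure} in Section
\ref{sec:semiprime}.

\section{Preliminaries}\label{sec:prelim}

A $W^{*}$-correspondence over $M$ is a self-dual right Hilbert $M$-module $E$
with a unital normal left action of $M$. The left action need not be faithful,
and $E=0$ is allowed. Tensor products and direct sums are completed to be
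self-dual. We use freely the basic facts about such modules \cite{Pas73}:
bounded module maps extend to the self-dual completions and are adjointable
there, and every vector has a polar decomposition. Under our countability
assumptions, $\cF(E)=M\oplus E\oplus E^{\otimes2}\oplus\cdots$ and
$\cL(\cF(E))$ have separable preduals.

We identify $\xi\in E^{\otimes k}$, $k\geq0$, with the operator
$f\mapsto\xi\otimes f$ on $\cF(E)$, and call it \emph{homogeneous of degree}
$k$. Thus $\xi\eta=\xi\otimes\eta$, and $\xi^{*}\eta=\ip{\xi}{\eta}\in M$ when
the degrees agree. The algebra $\Hi(E)$ is the ultraweakly closed span of the
homogeneous elements. Let $\Omega\in\cF(E)$ be the identity of $M$. The $k$th
Fourier coefficient $\Phi_{k}(X)\in E^{\otimes k}$ of $X\in\Hi(E)$ is the $k$th
component of $X\Omega$. Each $\Phi_{k}$ is contractive and ultraweakly
continuous, $\Phi_{0}$ is a homomorphism onto $M$, and the Ces\`aro means of
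$\sum\Phi_{k}(X)$ converge ultraweakly to $X$ \cite[Section 2]{MS13}. In
particular, $X\Omega$ determines $X$, and $\Hi(E)\cap\Hi(E)^{*}=M$. We put
\begin{equation}\label{eq:parseval}
\ip{X}{X}:=\ip{X\Omega}{X\Omega}=\sum_{k\geq0}\Phi_{k}(X)^{*}\Phi_{k}(X),
\end{equation}
and note that $\ip{X\xi}{X\xi}=\xi^{*}\ip{X}{X}\xi$ for homogeneous $\xi$.

Let $H_{n}(E)$ be the ideal of all $X$ with $\Phi_{k}(X)=0$ for $k<n$. For
$n\geq1$ it is the ultraweakly closed span of the products of $n$ or more
elements of $E$. We have $H_{m}(E)H_{n}(E)\subseteq H_{m+n}(E)$ and
$\bigcap H_{n}(E)=0$, so \emph{the only idempotent in $H_{1}(E)$ is zero}. If
$\xi$ has degree $n$, then $\xi^{*}H_{n}(E)\subseteq\Hi(E)$.

\begin{example}\label{eg:basic}(Analytic crossed products)
Let $\mu$ be a unital normal $*$-endomorphism of $M$. The correspondence
${}_{\mu}M$ is the space $M$ with $a\cdot\xi\cdot b=\mu(a)\xi b$ and
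$\ip{\xi}{\eta}=\xi^{*}\eta$. Its Hardy algebra is the analytic crossed product
$M\rtimes_{\mu}\mathbb{Z}_{+}$, which is generated by $M$ and an isometry $v$
such that $av=v\mu(a)$. We shall return to this example as we go.
\end{example}

Let $P$ be the projection of $\cF(E)$ onto $\cF(E)\ominus M=\cF(E)\otimes E$.
For $T\in\cL(\cF(E))$, let $\Gamma(T)$ be $T\otimes I_{E}$ on the range of $P$
and zero on $M$. Then $\Gamma$ is a normal $*$-endomorphism with
$\Gamma(1)=P$.

\begin{lem}\label{lem:criterion}
An operator $X\in\cL(\cF(E))$ lies in $\Hi(E)$ if and only if $XP=\Gamma(X)$.
If $X\in\Hi(E)$ is invertible in $\cL(\cF(E))$, then $X^{-1}\in\Hi(E)$.
\end{lem}

\begin{proof}
Homogeneous elements satisfy the equation, and hence so does all of $\Hi(E)$.
Conversely, the equation implies by induction that $X\xi=(X\Omega)\otimes\xi$
for homogeneous $\xi$. So the Fourier coefficients of $X$ relative to the gauge
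group are the components of $X\Omega$, and $X$ is the ultraweak limit of
Ces\`aro means that lie in $\Hi(E)$. Finally,
$X\Gamma(X^{-1})=\Gamma(X)\Gamma(X^{-1})=P$ gives $X^{-1}P=\Gamma(X^{-1})$.
\end{proof}

An \emph{isomorphism} from $E$ to a correspondence $F$ over $N$ consists of a
$*$-isomorphism $\rho:M\to N$ and a linear bijection $U:E\to F$ such that
$U(a\xi b)=\rho(a)U(\xi)\rho(b)$ and $\ip{U\xi}{U\eta}=\rho(\ip{\xi}{\eta})$.
It identifies the Fock spaces, and so gives a completely isometric isomorphism
$\alpha_{U}:\Hi(E)\to\Hi(F)$ that extends $\rho$ and $U$.

A vector $\gamma\in E$ is \emph{central} if $a\gamma=\gamma a$ for all
$a\in M$. Then $r=\ip{\gamma}{\gamma}^{1/2}$ lies in the center of $M$. We say
that $\gamma$ is \emph{interior} if $r\leq1$ and the spectral projection of $r$
for $\{1\}$ is zero. For $\norm{\gamma}<1$, the automorphisms in the next
proposition are those of \cite[Lemma 4.20]{MS08}. When the center of $M$ is
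infinite dimensional, we must allow $\norm{\gamma}=1$ too.

\begin{prop}\label{prop:moebius}
For each interior central vector $\gamma\in E$ there is a unitarily implemented
automorphism $\alpha_{\gamma}$ of $\Hi(E)$ that fixes $M$ pointwise, is its own
inverse, and satisfies $\Phi_{0}(\alpha_{\gamma}(\xi))=\ip{\gamma}{\xi}$ for
$\xi\in E$.
\end{prop}

\begin{proof}
Let $\gamma=vr$ be the polar decomposition. Then $v$ is central, $s=v^{*}v$ is
a central projection, and $E=vM\oplus E'$ is an orthogonal sum of
correspondences. The Fock space $\cG$ of $vM$ is
$(1-s)M\oplus(H^{2}(\mathbb{T})\otimes sM)$, and $v$ acts on it as zero plus
the shift. Grouping the factors in each tensor product gives
\[
\cF(E)=\bigoplus_{k\geq0}\cG\otimes(E'\otimes\cG)^{\otimes k}.
\]
For $0\leq t<1$ put $b_{t}(\lambda)=(t-\lambda)/(1-t\lambda)$. The formula
\[
(C_{t}f)(\lambda)=(1-t^{2})^{1/2}(1-t\lambda)^{-1}f(b_{t}(\lambda))
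\]
defines a self-adjoint unitary on $H^{2}(\mathbb{T})$, strongly continuous in
$t$, which conjugates the shift to multiplication by $b_{t}$. Substituting $r$
for $t$, by the Borel functional calculus, gives a self-adjoint unitary
bimodule map on $H^{2}(\mathbb{T})\otimes sM$. Extend it by the identity to a
map $C$ on $\cG$, and set
\[
W=\bigoplus_{k\geq0}(-1)^{k}\,C\otimes(I_{E'}\otimes C)^{\otimes k}.
\]
This is a self-adjoint unitary that commutes with $M$. The operator $WvW$ is
multiplication by $b_{r}$ in the first factor. It is the ultraweak Ces\`aro sum
of $r-(1-r^{2})\sum_{j\geq1}r^{j-1}v^{j}$, so it lies in $\Hi(E)$ and has
constant term $r=\ip{\gamma}{v}$. For $\eta\in E'$ we have
$W\eta Wf=-C\Omega\otimes\eta\otimes f$, so $W\eta W\in H_{1}(E)$ by Lemma
\ref{lem:criterion}. Hence $\alpha_{\gamma}=\Ad(W)$ has the required
properties.
\end{proof}

We shall need three known results about homomorphisms that do not preserve
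adjoints. The first two are due to Christensen and Haagerup \cite{Chr81,Haa83};
see also \cite[Chapter 7]{Pis01}. For the third see \cite{Gar65,Oka68} or
\cite[Section 4.1]{Sak71}.

\begin{thm}\label{thm:known}
Let $\pi:M\to B(H)$ be a bounded unital homomorphism.
\begin{enumerate}
\item $\norm{\sum\pi(a_{i})^{*}\pi(a_{i})}\leq
\norm{\pi}^{4}\norm{\sum a_{i}^{*}a_{i}}$ for all $a_{1},\dots,a_{n}\in M$.
\item If $M$ is properly infinite, then $\pi$ is similar to a
$*$-representation.
\item Every algebra isomorphism of $M$ onto a $W^{*}$-algebra $N$ has the form
$\Ad(h)\circ\rho$, where $h\in N$ is invertible and $\rho$ is a
$*$-isomorphism.
\end{enumerate}
\end{thm}

If $\pi$ is also ultraweakly continuous and $\sum_{i\geq1}a_{i}^{*}a_{i}=1$,
then
\begin{equation}\label{eq:twosided}
\norm{\pi}^{-4}\leq\sum_{i}\pi(a_{i})^{*}\pi(a_{i})\leq\norm{\pi}^{4}.
\end{equation}
For the lower bound, apply the Cauchy--Schwarz inequality to
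$\norm{h}^{2}=\sum\ip{\pi(a_{i}^{*})^{*}h}{\pi(a_{i})h}$ and use (1) for the
homomorphism $a\mapsto\pi(a^{*})^{*}$.

\section{Toeplitz Operators and Factorization}\label{sec:factor}

\begin{defn}
An operator $T\in\cL(\cF(E))$ is a \emph{Toeplitz operator} in case
$PTP=\Gamma(T)$.
\end{defn}

The Toeplitz operators form an ultraweakly closed space containing $1$. By
Lemma \ref{lem:criterion}, $X^{*}TX$ is Toeplitz whenever $T$ is Toeplitz and
$X\in\Hi(E)$. The following form of Szeg\H{o}'s theorem has many relatives
\cite{Arv67,Pop95,Hel15}. We include a proof because we need it in exactly this
generality.

\begin{prop}\label{prop:factor}
If $T$ is a positive invertible Toeplitz operator, then there is a unique
invertible $G\in\Hi(E)$ such that $T=G^{*}G$ and $\Phi_{0}(G)\geq0$.
\end{prop}

\begin{proof}
The element $d=\ip{\Omega}{T^{-1}\Omega}$ of $M$ is positive and invertible.
Let $\eta=T^{-1}\Omega d^{-1/2}$. Then $T\eta=\Omega d^{-1/2}$, and the zeroth
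component of $\eta$ is $d^{1/2}$. By iterating the Toeplitz condition, we see
that the compression of $T$ to $\cF(E)\otimes E^{\otimes n}$ is
$T\otimes I_{E^{\otimes n}}$. Therefore
\begin{equation}\label{eq:wandering}
\ip{T(\eta\otimes\xi)}{f}=\ip{d^{-1/2}\xi}{f_{n}},\qquad
\xi\in E^{\otimes n},\ f\in\cF(E)\otimes E^{\otimes n},
\end{equation}
where $f_{n}$ is the $n$th component of $f$. Define $Y\xi=\eta\otimes\xi$ for
homogeneous $\xi$. Taking $f=\eta\otimes\xi'$ in \eqref{eq:wandering}, with
$\xi'$ of degree at least $n$, shows that $\ip{TYf}{Yf'}=\ip{f}{f'}$ for all
finite sums $f,f'$ of homogeneous vectors. So $Y$ extends to an element of
$\cL(\cF(E))$ with $Y^{*}TY=1$, and $Y\in\Hi(E)$ by Lemma \ref{lem:criterion}.

Put $G=Y^{*}T$, so that $GY=1$. If $f\neq0$ and $f_{n}$ is its first nonzero
component, then \eqref{eq:wandering} says that
$\ip{\xi}{Gf}=\ip{d^{-1/2}\xi}{f_{n}}$ for all $\xi\in E^{\otimes n}$. Thus $G$
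is injective, and $G(1-YG)=0$ gives $G=Y^{-1}$. Hence $G\in\Hi(E)$, $T=G^{*}G$
and $\Phi_{0}(G)=d^{-1/2}$. If $G'$ is another such factor, then $G'G^{-1}$ is
a unitary in $\Hi(E)\cap\Hi(E)^{*}=M$. It equals $1$ because both constant
terms are positive and invertible.
\end{proof}

We draw three consequences. The first is Sz.-Nagy's averaging argument
\cite{SN47}, with the similarity now found inside $\Hi(E)$. For a sequence
$(A_{i})$ and a word $w=i_{1}\cdots i_{n}$, we write
$A_{w}=A_{i_{1}}\cdots A_{i_{n}}$ and $|w|=n$.

\begin{lem}\label{lem:nagy}
Let $(A_{i})$ be a sequence in $\Hi(E)$, and suppose there is a $c>0$ such that
$c^{-1}\leq\sum_{|w|=n}A_{w}^{*}A_{w}\leq c$ for all $n$. Then there is an
invertible $G\in\Hi(E)$, with $\Phi_{0}(G)\geq0$, such that
\[
\sum_{i}(GA_{i}G^{-1})^{*}(GA_{i}G^{-1})=1.
\]
It may be chosen to commute with every projection in $M$ that commutes with all
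the $A_{i}$.
\end{lem}

\begin{proof}
The normal map $\Xi(T)=\sum A_{i}^{*}TA_{i}$ preserves Toeplitz operators, and
$c^{-1}\leq\Xi^{n}(1)\leq c$. An ultraweak cluster point $T$ of the means
$n^{-1}\sum_{l=1}^{n}\Xi^{l}(1)$ is a positive invertible Toeplitz operator
with $\Xi(T)=T$. Let $G$ be its factor. A projection $p\in M$ that commutes
with the $A_{i}$ commutes with $T$, and so $(2p-1)G(2p-1)=G$ by uniqueness.
\end{proof}

\begin{lem}\label{lem:domination}
Let $\theta:\Hi(E)\to\Hi(F)$ be a bounded isomorphism and put
$K=\norm{\theta}\norm{\theta^{-1}}$. If $X^{*}X\leq Y^{*}Y$, then
$\theta(X)^{*}\theta(X)\leq K^{2}\theta(Y)^{*}\theta(Y)$.
\end{lem}

\begin{proof}
Factor $\theta(Y)^{*}\theta(Y)+\varepsilon=G^{*}G$ and let
$Z=\theta^{-1}(G^{-1})$. Then
\[
\norm{\theta(X)G^{-1}}\leq\norm{\theta}\norm{XZ}\leq\norm{\theta}\norm{YZ}
\leq K\norm{\theta(Y)G^{-1}}\leq K.
\]
So $\theta(X)^{*}\theta(X)\leq K^{2}G^{*}G$. Now let $\varepsilon\to0$.
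\end{proof}

The third consequence was proved for $M=\mathbb{C}$ in \cite{DP98}. Our proof
cuts down by outer functions, a device familiar from the study of the predual
of $\Hi(\mathbb{D})$ \cite{And78}.

\begin{thm}\label{thm:weakstar}
Every bounded isomorphism $\theta:\Hi(E)\to\Hi(F)$ is an ultraweak
homeomorphism.
\end{thm}

\begin{proof}
Fix a faithful normal state $\omega$ on $M$ and put
$\norm{X}_{2}=\omega(\ip{X}{X})^{1/2}$. This is an inner product norm, and
$\norm{XY}_{2}\leq\norm{X}\norm{Y}_{2}$. By compactness, its weak topology
agrees with the ultraweak topology on the unit ball.

We claim that if $(X_{n})$ is bounded and $\norm{X_{n}}_{2}\to0$, then
$\theta(X_{n})\to0$ ultraweakly. Passing to subsequences, we may assume that
$\theta(X_{n})$ converges ultraweakly, say to $\theta(Z)$, and that
$\varepsilon_{k}:=\sum_{n\geq k}n\norm{X_{n}}_{2}^{2}$ is finite. We must show
that $Z=0$. For $k\leq l$, use Proposition \ref{prop:factor} to write
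\[
1+\sum_{n=k}^{l}nX_{n}^{*}X_{n}=G^{*}G.
\]
Then $\norm{G^{-1}}\leq1$, whence $\Phi_{0}(G)\geq1$, and
$\norm{X_{n}G^{-1}}\leq n^{-1/2}$ for $k\leq n\leq l$. Also
\[
\norm{1-G^{-1}}_{2}^{2}\leq\norm{G-1}_{2}^{2}
=\norm{G}_{2}^{2}-2\omega(\Phi_{0}(G))+1\leq\varepsilon_{k}.
\]
Let $Y_{k}$ be an ultraweak cluster point of $G^{-1}$ as $l\to\infty$. Then
$\norm{1-Y_{k}}_{2}^{2}\leq\varepsilon_{k}$, and $\norm{X_{n}Y_{k}}\to0$ as
$n\to\infty$. The latter gives $\theta(Z)\theta(Y_{k})=0$, so $ZY_{k}=0$.
Therefore $\norm{Z}_{2}=\norm{Z(1-Y_{k})}_{2}\leq\norm{Z}\varepsilon_{k}^{1/2}$
for all $k$, and the claim follows.

Now let $\psi$ be an ultraweakly continuous functional on $\Hi(F)$. By the
claim, the convex set $\{X:\norm{X}\leq1,\ \psi(\theta(X))=0\}$ is
$\norm{\cdot}_{2}$-closed in the unit ball, hence ultraweakly closed. So
$\psi\circ\theta$ is ultraweakly continuous, by the Krein--Smulian theorem. The
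same argument applies to $\theta^{-1}$.
\end{proof}

\section{A Special Column}\label{sec:column}

\begin{defn}
A \emph{column} is a countable family $(\xi_{i})$ of homogeneous elements of
$\Hi(E)$, of arbitrary degrees, such that $\sum\xi_{i}^{*}\xi_{i}=1$. Its
\emph{Markov operator} is the normal unital completely positive map
\[
\Psi(a)=\sum_{i}\xi_{i}^{*}a\xi_{i},\qquad a\in M.
\]
The column is \emph{generating} if its entries of degrees $0$ and $1$ span
ultraweakly dense subspaces of $M$ and $E$, respectively. It is
\emph{conservative} if the only $q\geq0$ in $M$ for which the sums
$\sum_{l<n}\Psi^{l}(q)$ are bounded is $q=0$. A column with both properties is
\emph{special}.
\end{defn}

For a graph, a column amounts to a random walk that jumps along directed paths,
and a conservative column to a recurrent walk. The goal of this section is the
following theorem.

\begin{thm}\label{thm:special}
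If $E$ is recurrent, then special columns exist. In fact, given any column
$(\xi_{i})$ and any $\delta>0$, there is a special column that contains
$(\lambda\xi_{i})$ as a subfamily, for some scalar $\lambda\in(1-\delta,1]$.
\end{thm}

\begin{rem}\label{rem:zero}
The zero correspondence is recurrent. So every $W^{*}$-algebra $M$, regarded as
$\Hi(0)$, has special columns. This is the case that we need in Section
\ref{sec:general}.
\end{rem}

Recurrence enters only through the next lemma.

\begin{lem}\label{lem:support}
Suppose $E$ is recurrent and $p\in M$ is a projection. Then there is a
projection $e(p)\geq p$ in $M$ that commutes with $\Hi(E)$, and there are
countably many homogeneous $\xi_{i}$ with $p\xi_{i}=\xi_{i}$ and
$\sum\xi_{i}^{*}\xi_{i}=e(p)$.
\end{lem}

\begin{proof}
The inner products of vectors in $p\cF(E)$ span an ideal of $M$, whose
ultraweak closure is $eM$ for a central projection $e\geq p$. We have
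$p\cF(E)(1-e)=0$. So for $f,f'\in p\cF(E)$ and $\xi\in E$ we get
$f\otimes\xi(1-e)=0$, and hence $\ip{f'}{f}\xi(1-e)=0$. Thus $eE(1-e)=0$. By
recurrence, $e$ commutes with $E$ and therefore with $\Hi(E)$.

Choose a maximal family of nonzero homogeneous partial isometries
$\xi_{i}=p\xi_{i}$ with orthogonal initial projections. It is countable, and
$e'=e-\sum\xi_{i}^{*}\xi_{i}$ is a projection under $e$. If $e'\neq0$, then
$pE^{\otimes n}e'\neq0$ for some $n$, and a polar decomposition enlarges the
family. So $e'=0$, and we may take $e(p)=e$.
\end{proof}

Before going on, we justify the description of recurrence given in the
introduction. Recall that an algebra $\mathcal{A}$ is semiprime if and only if
$Y\mathcal{A}Y\neq0$ for every nonzero $Y\in\mathcal{A}$.

\begin{prop}\label{prop:semiprime}
$E$ is recurrent if and only if $\Hi(E)$ is semiprime.
\end{prop}

\begin{proof}
Let $e$ be a central projection with $eE(1-e)=0$. Then $e\Hi(E)(1-e)=0$, so
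$Y\Hi(E)Y=0$ for all $Y\in(1-e)Ee$. Thus semiprimeness implies recurrence.
Conversely, suppose $E$ is recurrent and $Y\neq0$. Let $\eta$ be the first
nonzero coefficient of $Y$, and apply Lemma \ref{lem:support} to the support
$p$ of $\eta^{*}\eta$. Since $\sum\xi_{i}^{*}\xi_{i}\eta=\eta e(p)=\eta$, some
$\xi_{i}\eta=p\xi_{i}\eta$ is nonzero. Then $\eta\xi_{i}\eta\neq0$, and this is
a coefficient of $Y\xi_{i}Y$.
\end{proof}

For the rest of this section $E$ is recurrent, $\omega$ is a faithful normal
state on $M$, and $\cS$ is the set of Markov operators of columns. The set
$\cS$ contains the identity. It is closed under composition, which corresponds
to multiplying entries, and under countable convex combinations, which
correspond to taking unions of rescaled columns. We show first that however
$\omega$ has been moved, it can nearly be brought back.

\begin{lem}\label{lem:return}
For every $R\in\cS$ and $\varepsilon>0$ there is a $\Psi\in\cS$ such that
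$\norm{\omega\circ R\circ\Psi-\omega}<\varepsilon$.
\end{lem}

\begin{proof}
The states $\omega\circ R\circ\Psi$ form a convex set. If $\omega$ is not in
its norm closure, then there is a self-adjoint $a\in M$ such that
\begin{equation}\label{eq:separate}
\sup_{\Psi\in\cS}\omega(R(\Psi(a)))<\omega(a).
\end{equation}
After a small perturbation, $a=\sum_{j=1}^{k}\lambda_{j}p_{j}$, where
$\lambda_{1}>\dots>\lambda_{k}$ and the projections $p_{j}$ sum to $1$. Let
$(\xi_{ji})_{i}$ be the family that Lemma \ref{lem:support} provides for
$p_{j}$, and put $z_{j}=e(p_{j})\prod_{l<j}(1-e(p_{l}))$. These projections
commute with $\Hi(E)$ and sum to $1$. So $(\xi_{ji}z_{j})_{j,i}$ is a column,
and its Markov operator satisfies $\Psi(a)=\sum\lambda_{j}z_{j}$. This element
is fixed by $R$. It dominates $a$, because $p_{l}z_{j}=0$ for $l<j$. This
contradicts \eqref{eq:separate}.
\end{proof}

For $\Psi\in\cS$, call $q\geq0$ \emph{admissible} if
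$\sum_{l<n}\Psi^{l}(q)\leq1$ for all $n$, and let $\dis(\Psi)$ be the supremum
of $\omega(q)$ over the admissible $q$. A column is conservative precisely when
$\dis(\Psi)=0$.

\begin{lem}\label{lem:dis}
The function $\dis$ is upper semicontinuous on $\cS$ in the norm topology.
Given $\Psi_{0}\in\cS$, $0<t<1$ and $\varepsilon>0$, there is a
$\Psi_{1}\in\cS$ such that $\dis((1-t)\Psi_{0}+t\Psi_{1})<\varepsilon$.
\end{lem}

\begin{proof}
Suppose $\Psi_{k}\to\Psi$ in norm and $q_{k}$ is admissible for $\Psi_{k}$.
Then $0\leq q_{k}\leq1$, and $\sum_{l<n}\Psi_{k}^{l}\to\sum_{l<n}\Psi^{l}$ in
norm for each $n$. So every ultraweak cluster point of $(q_{k})$ is admissible
for $\Psi$. This proves the first assertion.

For the second, fix $n>2/\varepsilon$ and let
$R=\sum_{j\geq0}t(1-t)^{j}\Psi_{0}^{j}\in\cS$. By Lemma \ref{lem:return}, we
can choose $\Psi_{1}$ so that $Q=R\circ\Psi_{1}$ satisfies
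$\norm{\omega\circ Q-\omega}<n^{-2}$. Write $A=(1-t)\Psi_{0}$ and
$B=t\Psi_{1}$, and let $q$ be admissible for $A+B$. The series
$\sum_{l}(A+B)^{l}(q)$ is the sum of all words in $A$ and $B$, applied to $q$.
For $k\geq1$, the map $Q^{k}=(\sum_{j}A^{j}B)^{k}$ is the sum of the words that
end in $B$ and contain $B$ exactly $k$ times. Hence $\sum_{k<n}Q^{k}(q)\leq1$.
Since $\norm{\omega\circ Q^{k}-\omega}\leq kn^{-2}$, we obtain
$n\omega(q)\leq2$.
\end{proof}

It remains to mix in infinitely many corrections with rapidly decreasing
weights. The idea comes from the construction of Liouville measures on amenable
groups \cite{Ros81,KV83}.

\begin{proof}[Proof of Theorem \ref{thm:special}]
Let $(\zeta_{j})_{j\geq1}$ list a countable ultraweakly dense subset of the
unit ball of $M$ and one of the unit ball of $E$. The elements
$2^{-j}\zeta_{j}$, together with $(1-\sum4^{-j}\zeta_{j}^{*}\zeta_{j})^{1/2}$,
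form a generating column. We may assume $\delta<1$. Mix this column with the
given one, using the weights $\delta/2$ and $1-\delta/2$, and let
$\Psi^{(0)}=\Psi_{0}$ be the resulting Markov operator.

By Lemma \ref{lem:dis}, we may choose $t_{k}>0$, $\Psi_{k}\in\cS$ and
$\varepsilon_{k}>0$ inductively so that
$t_{k}\leq2^{-k}\min(\delta/2,\varepsilon_{1},\dots,\varepsilon_{k-1})$ and so
that $\dis<1/k$ at all points of $\cS$ within distance $\varepsilon_{k}$ of
\[
\Psi^{(k)}:=(1-t_{k})\Psi^{(k-1)}+t_{k}\Psi_{k}.
\]
Since $\norm{\Psi^{(k)}-\Psi^{(k-1)}}\leq2t_{k}$, the $\Psi^{(k)}$ converge to
a map $\Psi$ with $\norm{\Psi-\Psi^{(k)}}\leq\varepsilon_{k}$ for all $k\geq1$.
This map is a convex combination $\sum_{k\geq0}c_{k}\Psi_{k}$, with
$c_{0}=\prod(1-t_{k})\geq1-\delta/2$. So $\Psi\in\cS$ and $\dis(\Psi)=0$. The
corresponding union of rescaled columns is the special column we want.
\end{proof}

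\section{Isomorphisms without Recurrence}\label{sec:general}

In this section $E$ and $F$ are arbitrary correspondences over $M$ and $N$. Our
principal task is to prove the following analogue of Malcev's theorem on the
conjugacy of Wedderburn complements.

\begin{thm}\label{thm:diagonal}
If $\theta:\Hi(E)\to\Hi(F)$ is a bounded isomorphism, then there is an
invertible $G\in\Hi(F)$ such that $\Ad(G)\circ\theta$ restricts to a
$*$-isomorphism of $M$ onto $N$.
\end{thm}

Since $M$ need not be injective, we cannot average over its unitary group. The
next lemma is our substitute in the properly infinite case. It is related to
Longo's construction of irreducible injective subfactors \cite{Lon84}, and the
averages in its proof are of the kind used by Christensen and Sinclair
\cite{CS95}.

\begin{lem}\label{lem:cuntz}
Let $M$ be properly infinite, let $\cX$ be a self-dual right Hilbert $M$-module
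with separable predual, and let $\pi:M\to\cL(\cX)$ be a bounded, ultraweakly
continuous, unital homomorphism. Then there are $s_{1},s_{2},\ldots$ in $M$,
with $s_{i}^{*}s_{j}=\delta_{ij}1$ and $\sum s_{i}s_{i}^{*}=1$, that have the
following property. If $x\in\cX$ and $\pi(s_{i}^{*})x=xs_{i}^{*}$ for all $i$,
then $\pi(a)x=xa$ for all $a\in M$.
\end{lem}

\begin{proof}
Represent $M$ faithfully and normally on a separable space $H$. Regard $\cX$ as
an ultraweakly closed subspace of $B(H,\cX\otimes_{M}H)$, so that
$\ip{x}{y}=x^{*}y$. By Theorem \ref{thm:known}(2),
$\pi=S^{-1}\pi_{0}(\cdot)S$, where $S$ is invertible on $\cX\otimes_{M}H$ and
$\pi_{0}$ is a normal $*$-representation. (The operator $S$ need not lie in
$\cL(\cX)$.) Let $\mathcal{Z}$ be the ultraweakly closed space of all $x$ such
that $\pi(a)x=xa$ for every $a\in M$.

Let $\cV$ be the set of columns $V=(v_{i})_{i\geq1}$ in $M$, viewed as
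isometries from $H$ to $H^{(\infty)}$. It is completely metrizable in the
strong operator topology. For $V\in\cV$ define
\[
\Theta_{V}(x)=\sum_{i}\pi(v_{i}^{*})xv_{i}
=S^{-1}\sum_{i}\pi_{0}(v_{i})^{*}Sxv_{i}.
\]
This is an ultraweakly continuous map of $\cX$ into itself. It fixes
$\mathcal{Z}$ pointwise, and all its powers have norm at most
$\norm{S}\norm{S^{-1}}$. Let $\cV_{0}$ be the set of $V$ for which
$\mathcal{Z}$ is the whole fixed space of $\Theta_{V}$, and let $\cV_{1}$ be
the set of $V$ that are unitary. If $V\in\cV_{0}\cap\cV_{1}$, then the elements
$s_{i}=v_{i}^{*}$ are as required, because the equations $\pi(v_{i})x=xv_{i}$
imply $\Theta_{V}(x)=x$. By Baire's theorem, it suffices to show that $\cV_{0}$
and $\cV_{1}$ are dense $G_{\delta}$ sets.

\emph{$\cV_{0}$ is a $G_{\delta}$.} If $\psi(x)=\ip{k}{Sxh}$, then
\[
\psi(\Theta_{V}(x))=\ip{\pi_{0}(V)k}{(Sx)^{(\infty)}Vh},
\]
where $\pi_{0}(V)=(\pi_{0}(v_{i}))_{i}$. The vector $\pi_{0}(V)k$ depends
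continuously on $V$, since each of its coordinates does and its norm is
constant. So $V\mapsto\psi\circ\Theta_{V}$ is norm continuous. Such functionals
span a dense subspace of the predual $\cX_{*}$. By the uniform bound,
$V\mapsto\psi\circ\Theta_{V}^{l}$ is then norm continuous for all
$\psi\in\cX_{*}$ and all $l$. Let $(\psi_{j})$ be a dense sequence in the
preannihilator $\mathcal{Z}_{\perp}$. We claim that $V\in\cV_{0}$ if and only
if
\begin{equation}\label{eq:ergodic}
\inf_{n}\Big\Vert\frac{1}{n}\sum_{l<n}\psi_{j}\circ\Theta_{V}^{l}\Big\Vert=0
\qquad\text{for every }j,
\end{equation}
which is a $G_{\delta}$ condition. Indeed, \eqref{eq:ergodic} implies that
every fixed vector is annihilated by $\mathcal{Z}_{\perp}$. Conversely, if
$V\in\cV_{0}$, then $\mathcal{Z}_{\perp}$ is the norm closure of
$\{\psi-\psi\circ\Theta_{V}:\psi\in\cX_{*}\}$, and on this space the means tend
to zero.

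\emph{$\cV_{0}$ is dense.} Let $V$ be a special column in $M$. Extend its
Markov operator to $B(H)$ by the same formula, $\Psi(T)=\sum v_{i}^{*}Tv_{i}$.
Suppose $\Theta_{V}(x)=x$, and put $y=Sx$ and $d_{i}=\pi(v_{i})x-xv_{i}\in\cX$.
Then $Sd_{i}=\pi_{0}(v_{i})y-yv_{i}$ and $\sum\pi_{0}(v_{i})^{*}yv_{i}=y$.
Expanding, we find
\[
\sum_{i}(Sd_{i})^{*}(Sd_{i})=\Psi(y^{*}y)-y^{*}y.
\]
Thus $q=\sum d_{i}^{*}d_{i}$, which lies in $M$, is dominated by
$\norm{S^{-1}}^{2}(\Psi(y^{*}y)-y^{*}y)$. By telescoping, the sums
$\sum_{l<n}\Psi^{l}(q)$ are bounded. Since $V$ is conservative, every $d_{i}$
is zero, and since $V$ is generating, $x\in\mathcal{Z}$. So $\cV_{0}$ contains
the special columns.

Now any $V\in\cV$ is the strong limit of the columns
\[
V_{n}=\Big(v_{1},\dots,v_{n},\big(1-\sum_{i\leq n}v_{i}^{*}v_{i}\big)^{1/2},
0,0,\dots\Big).
\]
By Theorem \ref{thm:special} and Remark \ref{rem:zero}, there are special
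columns whose first $n+1$ entries are those of $\lambda V_{n}$, with $\lambda$
as close to $1$ as we like. Their norm distance from $V_{n}$ is
$(2-2\lambda)^{1/2}$.

\emph{$\cV_{1}$ is a dense $G_{\delta}$.} Having dense range is a $G_{\delta}$
condition. Since $M$ is properly infinite, there is some $W\in\cV_{1}$. For
$V\in\cV$, the operator $W^{*}V$ is an isometry in $M$, and so it is a strong
limit of unitaries $u_{n}\in M$. (In its Wold decomposition, replace the shift
by the cyclic shift on the first $n$ summands and the identity on the others.)
Then $Wu_{n}\in\cV_{1}$ and $Wu_{n}\to V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
By Theorem \ref{thm:weakstar}, $\theta$ is an ultraweak homeomorphism. Let $z$
be the central projection of $M$ for which $zM$ is finite and $(1-z)M$ is
properly infinite. If one summand is zero, the arguments concerning it are to
be omitted.

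\emph{Step 1: we may assume that $p=\theta(z)$ is a finite projection in $N$.}
Apply Lemma \ref{lem:nagy} to the single element $\theta(2z-1)$, whose square
is $1$. After conjugation it is an isometry with square $1$. It is therefore
self-adjoint and lies in $N$. So we may assume that $p$ is a projection in $N$.
Suppose $v\in pNp$ and $v^{*}v=p$. The homomorphism $\Phi_{0}\circ\theta^{-1}$
maps $pNp$ unitally into the finite algebra $zM$, where one-sided inverses are
two-sided. Hence it annihilates $p-vv^{*}$. So $\theta^{-1}(p-vv^{*})$ is an
idempotent in $H_{1}(E)$, and $vv^{*}=p$.

\emph{Step 2: the choice of $G$.} Define
\[
\kappa=\Phi_{0}\circ\theta|_{M}:M\to N,\qquad
\pi=\theta^{-1}\circ\kappa:M\to\Hi(E).
\]
These are ultraweakly continuous homomorphisms, and $\pi(z)=z$. So $\pi$ gives
a unital action of $(1-z)M$ on the Hilbert $(1-z)M$-module
$\cX=(1-z)\cF(E)(1-z)$. Let $(s_{i})$ be the family in $(1-z)M$ that Lemma
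\ref{lem:cuntz} provides for this action. Let $(u_{i})_{i\geq1}$ be strongly
dense in the unitary group of $zM$, and put
\[
m_{i}=s_{i}^{*}+2^{-i/2}u_{i}.
\]
Then $\sum_{|w|=n}m_{w}^{*}m_{w}=1$ for every $n$. By \eqref{eq:twosided},
Lemma \ref{lem:nagy} applies to $(\theta(m_{i}))$. It yields an invertible $G$,
commuting with $p$, such that $\theta'=\Ad(G)\circ\theta$ satisfies
$\sum\theta'(m_{i})^{*}\theta'(m_{i})=1$. Cutting by $1-p$ and by $p$, we get
\begin{equation}\label{eq:twoparts}
\sum_{i}\theta'(s_{i}^{*})^{*}\theta'(s_{i}^{*})=1-p,\qquad
\sum_{i}2^{-i}\theta'(u_{i})^{*}\theta'(u_{i})=p.
\end{equation}

\emph{Step 3: the finite part.} Let $\tau$ be a faithful normal tracial state
on $pNp$, and let $b_{i}=\Phi_{0}(\theta'(u_{i}))$. This is an invertible
element of $pNp$ whose positive and negative powers are bounded. The
Fuglede--Kadison determinant $\Delta(b)=\exp\tau(\log|b|)$ is multiplicative on
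invertible elements and is dominated by the norm \cite{FK52}, so
$\Delta(b_{i})=1$. By Jensen's inequality, $\tau(b_{i}^{*}b_{i})\geq1$. On the
other hand, \eqref{eq:parseval} and \eqref{eq:twoparts} give
\[
\sum_{i}2^{-i}\Big(\tau(b_{i}^{*}b_{i})
+\sum_{k\geq1}\tau\big(|\Phi_{k}(\theta'(u_{i}))|^{2}\big)\Big)=1.
\]
So the terms with $k\geq1$ vanish. Thus every $\theta'(u_{i})$ lies in $N$, and
$\theta'(zM)\subseteq N$ by ultraweak continuity.

\emph{Step 4: the properly infinite part.} Multiply the first equation in
\eqref{eq:twoparts} on the right by $\theta'(s_{j})$. Since
$s_{i}^{*}s_{j}=\delta_{ij}(1-z)$, the result is
$\theta'(s_{j}^{*})^{*}=\theta'(s_{j})$. Hence $\theta'(s_{j}^{*})$ lies in
$\Hi(F)\cap\Hi(F)^{*}=N$.

Put $G_{1}=\Phi_{0}(G)^{-1}G$ and $\theta_{1}=\Ad(G_{1})\circ\theta$. Then
$\theta_{1}$ still maps $zM$ and all the $s_{i}^{*}$ into $N$, and
$\Phi_{0}\circ\theta_{1}=\Phi_{0}\circ\theta$. Consequently
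$\theta_{1}(s_{i}^{*})=\kappa(s_{i}^{*})$, that is,
$G_{1}\theta(s_{i}^{*})=\kappa(s_{i}^{*})G_{1}$. We pull this equation back to
$\Hi(E)$. The element $Y=\theta^{-1}(G_{1})$ commutes with $z$ and satisfies
$Ys_{i}^{*}=\pi(s_{i}^{*})Y$. So $x=Y(1-z)\Omega$ lies in $\cX$ and satisfies
$\pi(s_{i}^{*})x=xs_{i}^{*}$. By the choice of the $s_{i}$, we have
$\pi(a)x=xa$ for all $a\in(1-z)M$. This says that $\pi(a)Y\Omega=Ya\Omega$, so
$\pi(a)Y=Ya$. Applying $\theta$ gives $\theta_{1}(a)=\kappa(a)\in N$. Therefore
$\theta_{1}(M)\subseteq N$.

\emph{Step 5: equality.} The homomorphism
$\beta=\Phi_{0}\circ\theta_{1}^{-1}|_{N}$ satisfies $\beta(\theta_{1}(a))=a$
for $a\in M$. Its kernel is an ultraweakly closed ideal $eN$, and
$\theta_{1}^{-1}(e)$ is an idempotent in $H_{1}(E)$. So $\beta$ is injective,
and it follows that $b=\theta_{1}(\beta(b))$ for every $b\in N$. Thus
$\theta_{1}(M)=N$. By Theorem \ref{thm:known}(3), a further conjugation by an
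element of $N$ turns $\theta_{1}|_{M}$ into a $*$-isomorphism.
\end{proof}

With the coefficient algebras matched, we can move the origin back to the origin
and take the linear part.

\begin{prop}\label{prop:normalform}
Every bounded isomorphism $\theta:\Hi(E)\to\Hi(F)$ can be written
\[
\theta=\Ad(G)\circ\alpha_{U}\circ\theta_{0}\circ\alpha_{\gamma}.
\]
Here $G$ is invertible in $\Hi(F)$, $U:E\to F$ is an isomorphism of
correspondences, $\gamma\in E$ is central and interior, and $\theta_{0}$ is a
bounded automorphism of $\Hi(E)$ that fixes $M$ pointwise. Moreover, there is a
positive invertible bimodule map $\Lambda$ on $E$ such that
\begin{equation}\label{eq:leading}
\theta_{0}(\xi)-\Lambda^{\otimes n}\xi\in H_{n+1}(E),\qquad
\xi\in E^{\otimes n},
\end{equation}
and $\norm{\theta_{0}^{-1}}^{-1}\leq\Lambda^{\otimes n}\leq\norm{\theta_{0}}$
for all $n\geq1$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:diagonal}, we may assume that $\theta|_{M}$ is a
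$*$-isomorphism onto $N$, and we use it to identify $N$ with $M$. The
restriction of $\chi=\Phi_{0}\circ\theta$ to $E$ is then a bounded bimodule map
into $M$. By self-duality, $\chi(\xi)=\ip{\gamma}{\xi}$ for a central vector
$\gamma$. Let $\gamma=vr$ be its polar decomposition. The contractions
$v^{n}\in H_{n}(E)$ tend to zero ultraweakly, and hence so does
$\chi(v^{n})=r^{n}$. Thus $\gamma$ is interior. The ultraweakly continuous
homomorphisms $\chi$ and $\Phi_{0}\circ\alpha_{\gamma}$ agree on $M$ and on
$E$, so they are equal. Therefore $\theta_{2}=\theta\circ\alpha_{\gamma}$
satisfies $\Phi_{0}\circ\theta_{2}=\Phi_{0}$.

It follows that $\theta_{2}$ maps $H_{1}(E)$ onto $H_{1}(F)$, and hence maps
$H_{n}(E)$ onto $H_{n}(F)$ for every $n$. The bimodule maps
$\Lambda_{n}=\Phi_{n}\circ\theta_{2}|_{E^{\otimes n}}$ satisfy
$\Lambda_{n}=\Lambda_{1}^{\otimes n}$, by multiplicativity. They are
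invertible, their inverses being obtained in the same way from
$\theta_{2}^{-1}$. In the polar decomposition $\Lambda_{1}=U\Lambda$, both
factors are bimodule maps and $U$ is unitary. Put
$\theta_{0}=\alpha_{U}^{-1}\circ\theta_{2}$. Then \eqref{eq:leading} holds, and
the bounds on $\Lambda^{\otimes n}$ follow because $\Phi_{n}$ is contractive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear, and Proposition
\ref{prop:normalform} gives $(1)\Rightarrow(3)$. The remaining assertions are
Theorems \ref{thm:weakstar} and \ref{thm:diagonal}.
\end{proof}

An isomorphism from ${}_{\mu}M$ to ${}_{\nu}N$ over $\rho$ has the form
$\xi\mapsto w\rho(\xi)$, where $w\in N$ is a unitary such that
$w\rho(\mu(a))=\nu(\rho(a))w$. So in the setting of Example \ref{eg:basic} we
obtain

\begin{cor}
The analytic crossed products $M\rtimes_{\mu}\mathbb{Z}_{+}$ and
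$N\rtimes_{\nu}\mathbb{Z}_{+}$ are isomorphic as Banach algebras if and only if
the endomorphisms $\mu$ and $\nu$ are outer conjugate.
\end{cor}

\begin{rem}\label{rem:isometric}
The geometric isomorphisms are exactly the isometric ones; compare
\cite[Section 4]{MS08}. Indeed, an isometric $\theta$ preserves unitaries, so
it restricts to a $*$-isomorphism of $M$ onto $N$. We may then take $G=1$ in
Proposition \ref{prop:normalform}. Now $\theta_{0}$ is isometric, so
$\Lambda=I$. For $\xi\in E$, Lemma \ref{lem:domination}, applied to $\xi$ and
$|\xi|\in M$, gives $\theta_{0}(\xi)^{*}\theta_{0}(\xi)\leq\xi^{*}\xi$. By
\eqref{eq:parseval} and \eqref{eq:leading}, $\theta_{0}(\xi)=\xi$.
\end{rem}

The factor $\theta_{0}$ cannot be removed in general.

\begin{example}\label{eg:kronecker}
Let $M=\mathbb{C}^{2}$, with minimal projections $e_{1}$ and $e_{2}$, and let
$E=e_{1}Ee_{2}$ be a Hilbert space of dimension at least $2$. Then
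$E^{\otimes2}=0$ and $\Hi(E)=M+E$. Every linear bijection of $E$ extends to an
automorphism that fixes $M$, whereas inner and geometric automorphisms act on
$E$ by multiples of unitaries. If $E$ is infinite dimensional, there are even
discontinuous automorphisms.
\end{example}

\section{Isomorphisms of Semiprime Hardy Algebras}\label{sec:semiprime}

To prove Theorem \ref{thm:structure}, we must show that when $E$ is recurrent,
$\theta$ is bounded and $\theta_{0}$ is inner. Boundedness follows from a
standard argument, of the kind used for graphs in \cite{KK04}.

\begin{lem}\label{lem:bounded}
If $E$ is recurrent, then every algebra isomorphism $\theta:\Hi(E)\to\Hi(F)$ is
bounded.
\end{lem}

\begin{proof}
Let $\mathfrak{S}$ be the separating space of $\theta^{-1}$, that is, the set
of norm limits of sequences $\theta^{-1}(X_{n})$ with $\norm{X_{n}}\to0$. It is
a closed ideal of $\Hi(E)$, and it suffices to show that it is zero. A
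homomorphism of a Banach algebra onto a semisimple Banach algebra is continuous
\cite{Joh67}. Applied to $\Phi_{0}\circ\theta^{-1}$, this gives
$\mathfrak{S}\subseteq H_{1}(E)$.

Suppose $0\neq A_{1}\in\mathfrak{S}$. Given $Y=A_{1}\cdots A_{n}\neq0$, use
Proposition \ref{prop:semiprime} to find $X$ with $YXY\neq0$, and put
$A_{n+1}=XY$. This produces a sequence in $\mathfrak{S}$ with all the products
$A_{1}\cdots A_{n}$ nonzero. Sinclair's stability lemma
\cite[Lemma 1.6]{Sin76} says that if a linear map $L$ between Banach spaces
satisfies $LT_{n}=R_{n}L$, with $T_{n}$ and $R_{n}$ bounded, then the closure
of the image of its separating space under $R_{1}\cdots R_{n}$ is eventually
independent of $n$. So the closures of $A_{1}\cdots A_{n}\mathfrak{S}$ are
eventually constant. The $n$th lies in $H_{n}(E)$, so they are eventually zero.
But the $n$th contains $A_{1}\cdots A_{n+1}\neq0$.
\end{proof}

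The next lemma will remove the linear part $\Lambda$. Its proof follows the
familiar decomposition of an additive functional of a Markov chain into a
coboundary and a martingale.

\begin{lem}\label{lem:martingale}
Let $(\xi_{i})$ be a conservative column, and let $D$ be a derivation from the
algebra generated by its entries into $\Hi(E)$. Suppose that every
$\xi_{i}^{*}D(\xi_{i})$ lies in $\Hi(E)$, and that
$\sum_{|w|=n}D(\xi_{w})^{*}D(\xi_{w})\leq c^{2}$ for all $n$. Then there is a
$B\in\Hi(E)$ such that $D(\xi_{i})=\xi_{i}B-B\xi_{i}$ for all $i$. If every
$\xi_{i}^{*}D(\xi_{i})$ is a self-adjoint element of $M$, then $B$ may be
chosen to be one too.
\end{lem}

\begin{proof}
The map $\Xi(T)=\sum\xi_{i}^{*}T\xi_{i}$ extends the Markov operator $\Psi$ to
$\cL(\cF(E))$ and preserves $\Hi(E)$. Put
$B_{n}=\sum_{|w|=n}\xi_{w}^{*}D(\xi_{w})$, so that $\norm{B_{n}}\leq c$. The
identity
\begin{equation}\label{eq:leibniz}
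D(\xi_{w}\xi_{i})=D(\xi_{w})\xi_{i}+\xi_{w}D(\xi_{i})
\end{equation}
gives $B_{n+1}=\Xi(B_{n})+B_{1}$. So an ultraweak cluster point $B$ of the
Ces\`aro means of $(B_{n})$ lies in $\Hi(E)$ and satisfies $B=\Xi(B)+B_{1}$. If
$B_{1}$ is a self-adjoint element of $M$, then so is $B$.

Let $D'(X)=D(X)-XB+BX$. Then $\sum\xi_{i}^{*}D'(\xi_{i})=0$, and the recursion
just used shows that $\sum_{|w|=n}\xi_{w}^{*}D'(\xi_{w})=0$ for all $n$. Put
\[
q_{n}=\sum_{|w|=n}\ip{D'(\xi_{w})}{D'(\xi_{w})}\leq(c+2\norm{B})^{2}.
\]
When we expand $q_{n+1}$ using \eqref{eq:leibniz} for $D'$, the cross terms
vanish, and we are left with $q_{n+1}=\Psi(q_{n})+q_{1}$. Thus
$q_{n}=\sum_{l<n}\Psi^{l}(q_{1})$. The column is conservative, so $q_{1}=0$,
and every $D'(\xi_{i})$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:bounded}, $\theta$ is bounded. It suffices to prove that the
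automorphism $\theta_{0}$ of Proposition \ref{prop:normalform} is inner. Fix a
special column $(\xi_{i})$, with Markov operator $\Psi$.

Define $D=0$ on $M$ and $D(\xi)=(\log\Lambda^{\otimes n})\xi$ for
$\xi\in E^{\otimes n}$. This is a derivation on the span of the homogeneous
elements, because
\[
\log\Lambda^{\otimes(m+n)}=(\log\Lambda^{\otimes m})\otimes I
+I\otimes\log\Lambda^{\otimes n}.
\]
The number $c=\sup_{n}\norm{\log\Lambda^{\otimes n}}$ is finite. For
homogeneous $\xi$ we have $D(\xi)^{*}D(\xi)\leq c^{2}\xi^{*}\xi$, and
$\xi^{*}D(\xi)$ is a self-adjoint element of $M$. Lemma \ref{lem:martingale}
gives a self-adjoint $b\in M$ with $D(\xi_{i})=\xi_{i}b-b\xi_{i}$. Since the
column is generating, $b$ is central and $(\log\Lambda)\xi=\xi b-b\xi$ for all
$\xi\in E$. Hence $\Lambda\xi=\exp(-b)\,\xi\exp(b)$. Replacing $\theta_{0}$ by
$\Ad(\exp b)\circ\theta_{0}$, we may assume that $\Lambda=I$.

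For homogeneous $\xi$, the element $|\xi|\in M$ is fixed by $\theta_{0}$. So
Lemma \ref{lem:domination} gives
\[
K^{-2}\xi^{*}\xi\leq\theta_{0}(\xi)^{*}\theta_{0}(\xi)\leq K^{2}\xi^{*}\xi.
\]
Summing over $\xi=\xi_{w}$, $|w|=n$, we see that Lemma \ref{lem:nagy} applies
to $(\theta_{0}(\xi_{i}))$. Let $G$ be the element it provides, put
$g=\Phi_{0}(G)\geq0$, and write
\[
G\theta_{0}(\xi_{i})G^{-1}=g\xi_{i}g^{-1}+C_{i}.
\]
By \eqref{eq:leading}, all the nonzero coefficients of $C_{i}$ have degree
greater than that of $\xi_{i}$. The conclusion of Lemma \ref{lem:nagy} and
\eqref{eq:parseval} now give
\[
1=g^{-1}\Psi(g^{2})g^{-1}+\sum_{i}\ip{C_{i}}{C_{i}}.
\]
So the positive element $q=g\big(\sum\ip{C_{i}}{C_{i}}\big)g$ equals
$g^{2}-\Psi(g^{2})$, and $\sum_{l<n}\Psi^{l}(q)\leq g^{2}$ for all $n$. Since
the column is conservative, every $C_{i}$ is zero. Thus $\theta_{0}$ and
$\Ad(G^{-1}g)$ agree on the entries of a generating column. Both are
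ultraweakly continuous, so they are equal.
\end{proof}

The same tools settle the infinitesimal problem. For free semigroup and graph
algebras, results of this kind are due to Huang, Ma and Wei
\cite{HMW24,HM25}.

\begin{thm}\label{thm:derivations}
If $E$ is recurrent, then every bounded derivation $D:\Hi(E)\to\Hi(E)$ is
inner.
\end{thm}

\begin{proof}
Since $D$ is the norm limit of $t^{-1}(e^{tD}-\mathrm{id})$ as $t\to0$, it is
ultraweakly continuous by Theorem \ref{thm:weakstar}. Take a special column in
$M$. Theorem \ref{thm:known}(1), applied to the homomorphism
$a\mapsto\left(\begin{smallmatrix}a&D(a)\\0&a\end{smallmatrix}\right)$, shows
that the hypotheses of Lemma \ref{lem:martingale} hold for this column. So,
after subtracting an inner derivation, we may assume that $D|_{M}=0$.

Now $D$ is a bimodule map, so $\Phi_{0}(D(\xi))=\ip{\gamma}{\xi}$ on $E$ for a
central vector $\gamma$. Then
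$\Phi_{n-1}(D(\gamma^{n}))=n\ip{\gamma}{\gamma}\gamma^{n-1}$, and taking norms
gives $n\norm{\gamma}^{n+1}\leq\norm{D}\norm{\gamma}^{n}$. Hence $\gamma=0$. It
follows that $D(E^{\otimes n})\subseteq H_{n}(E)$, so $\xi^{*}D(\xi)\in\Hi(E)$
for homogeneous $\xi$. Applying $D$ to the contraction
$\xi(\xi^{*}\xi+\varepsilon)^{-1/2}$ shows that
$D(\xi)^{*}D(\xi)\leq\norm{D}^{2}\xi^{*}\xi$. Lemma \ref{lem:martingale},
applied to a special column of $\Hi(E)$, completes the proof.
\end{proof}

\begin{cor}\label{cor:out}
If $E$ is recurrent, then the group $\Out(\Hi(E))$ of all algebra automorphisms
modulo the inner ones is isomorphic to the group of geometric automorphisms
modulo $\{\Ad(u):u\in M\text{ unitary}\}$.
\end{cor}

\begin{proof}
The geometric automorphisms form a group, by Remark \ref{rem:isometric}, and
this group maps onto $\Out(\Hi(E))$, by Theorem \ref{thm:structure}. Suppose
$\Ad(G)=\alpha_{U}\circ\alpha_{\gamma}$. Since $\Ad(G)$ preserves $H_{1}(E)$,
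we have $\gamma=0$. As $\alpha_{0}(\xi)=-\xi$ on $E$, the map $\Ad(G)$
preserves each $E^{\otimes n}$, and therefore it equals $\Ad(g)$ with
$g=\Phi_{0}(G)$. Write $g=u|g|$. Since $\Ad(g)$ preserves adjoints on $M$,
$|g|$ is central. The module map $\xi\mapsto|g|\xi|g|^{-1}$ on $E$ is then both
positive and unitary, so it is the identity. Hence $\Ad(G)=\Ad(u)$.
\end{proof}

We end by computing this group for the algebras of Example \ref{eg:basic}.

\begin{example}
Let $\mu$ be an outer $*$-automorphism of a factor $M$. Then ${}_{\mu}M$ is
recurrent and has no nonzero central vectors. So the geometric automorphisms of
$M\rtimes_{\mu}\mathbb{Z}_{+}$ correspond to the pairs $(\rho,w)$, where $\rho$
is a $*$-automorphism of $M$ and $w$ is a unitary with
$\Ad(w)\circ\rho\circ\mu=\mu\circ\rho$. Such a $w$ exists exactly when the
class of $\rho$ lies in the centralizer $C(\mu)$ of the class of $\mu$ in
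$\Out(M)$, and it is then unique up to a scalar. The pairs with
$\rho=\mathrm{id}$ are the gauge automorphisms. Only the trivial one has the
form $\Ad(u)$, since $u$ would have to be a scalar. Corollary \ref{cor:out}
therefore gives an exact sequence
\[
1\longrightarrow\mathbb{T}\longrightarrow
\Out(M\rtimes_{\mu}\mathbb{Z}_{+})\longrightarrow C(\mu)\longrightarrow1,
\]
whose middle term is defined by the algebraic structure of the crossed product
alone.
\end{example}

\end{document}
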